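\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\pb}{\{\,\cdot\,,\cdot\,\}}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Poisson Brackets for Which Orthogonal Polynomials Commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every bracket in the Toda and Ablowitz--Ladik hierarchies, we find the Poisson brackets of OPRL and OPUC of arbitrary degrees. We then prove a converse: among polynomial Poisson brackets, and among those of infinite rank, the relation $\{P_n(z),P_n(w)\}=0$ of Cantero and Simon holds for these hierarchies and for nothing else. In rank two it has further solutions.
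\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The recursion coefficients of orthogonal polynomials inherit Poisson brackets from integrable lattices. On the real line (OPRL), the Jacobi parameters are Flaschka's variables \cite{Fla} for the Toda lattice, with
\begin{equation}\label{toda}
\{b_n,a_n\}=-\tfrac14a_n,\qquad \{b_{n+1},a_n\}=\tfrac14a_n.
\end{equation}
On the unit circle (OPUC), the Verblunsky coefficients carry the Ablowitz--Ladik bracket used by Nenciu and Simon \cite[Section~11.11]{OPUC},
\begin{equation}\label{al}
\{\alpha_n,\bar\alpha_n\}=-i(1-|\alpha_n|^2).
\end{equation}
All other pairs of parameters commute.

In both settings, let $P_n$ and $Q_n$ be the monic polynomials of the first and second kind; on the circle these are usually called $\Phi_n$ and $\Psi_n$. The main results of Cantero--Simon \cite{CS} are that, for all $n$,
\begin{align}
\{P_n(z),P_n(w)\}&=0,\label{PP}\\
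\{Q_n(z),Q_n(w)\}&=0,\label{QQ}
\end{align}
and that mixed brackets at equal or adjacent degrees are given by Bezoutians. For OPRL,
\begin{equation}\label{CS}
2\{P_n(z),P_{n-1}(w)\}=\frac{P_n(z)P_{n-1}(w)-P_n(w)P_{n-1}(z)}{z-w}-P_{n-1}(z)P_{n-1}(w).
\end{equation}
Nenciu \cite{Nen} completed the list of equal degree brackets for OPUC.

Each of \eqref{toda} and \eqref{al} is the first member of an infinite family of compatible Poisson brackets. For OPRL, the next two were found by Adler \cite{Adl} and Kupershmidt \cite{Kup}, and the rest by Damianou \cite{Dam}. Faybusovich--Gekhtman \cite{FG} described the family through the Weyl function, and Gekhtman--Nenciu \cite{GN} constructed its analog for OPUC. To treat the two cases together, put
\begin{equation}\label{data}
\begin{aligned}
k(s,t)&=\frac1{s-t},&\kappa&=\frac12,&\epsilon&=0&&\text{(OPRL)},\\
k(s,t)&=\frac{s+t}{s-t},&\kappa&=\frac i2,&\epsilon&=1&&\text{(OPUC)}.
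\end{aligned}
\end{equation}
Let $\mu$ be the probability measure of orthogonality. Let $\phi$ be a real polynomial (OPRL) or a Laurent polynomial real on $\partial\bbD$ (OPUC), and set $M_\phi(z)=\int k(t,z)\phi(t)\,d\mu(t)$ and $M=M_1$. Up to normalization, the brackets of \cite{FG,GN} are
\begin{multline}\label{hier}
\{M(z),M(w)\}_{\phi\mu}=\kappa\,\bigl(M_\phi(z)-M_\phi(w)\bigr)\\
\times\bigl[M(z)M(w)-\epsilon-k(z,w)(M(z)-M(w))\bigr].
\end{multline}
We read this as a generating function for the brackets of the moments, and call these brackets the \emph{hierarchy}. The choice $\phi=1$ gives \eqref{toda} and \eqref{al}.

Our first result extends the formulas of \cite{CS,Nen} to every $\phi$ and every pair of degrees. Let $\eta_n=\|P_n\|^2$ and, for $t$ on the line or circle, $K_n(z,t)=\sum_{j<n}P_j(z)\ol{P_j(t)}/\eta_j$. Then
\begin{equation}\label{main1}
\{P_n(z),P_m(w)\}_{\phi\mu}=\kappa\int K_n(z,t)K_m(w,t)\,(Q_nP_m-P_nQ_m)(t)\,\phi(t)\,d\mu(t),
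\end{equation}
and for OPUC also
\begin{equation}\label{main2}
\{P_n(z),\ol{P_m(w)}\}_{\phi\mu}=\kappa\int K_n(z,t)\ol{K_m(w,t)}\,(Q_n\bar P_m+P_n\bar Q_m)(t)\,\phi(t)\,d\mu(t).
\end{equation}
In particular, \eqref{PP} holds throughout the hierarchy. These formulas, and all the brackets involving $Q_n$, are derived in Section~\ref{s2}. Section~\ref{s3} uses them to write every bracket of the hierarchy in the recursion coefficients. Vaninsky \cite[Section~5]{Van} records that no general formula of this kind was known for OPRL.

The closest earlier formulas for the higher brackets are those of \cite{FG,GN,Van} and of Tsiganov and Grigoryev \cite{GT,Tsi}. They concern the Weyl or Carath\'eodory function, or the monodromy matrix, of a whole finite lattice. For example, \cite{FG} has \eqref{PP} when $P_n$ is the characteristic polynomial of the whole matrix. When $\phi=1$, one can pass to other degrees by truncating the lattice. This fails for general $\phi$, because brackets of early parameters involve later ones.

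Our principal result is the converse. We consider arbitrary brackets on the semi-infinite sequence of parameters, assuming neither locality, translation invariance, nor any connection with a lattice flow. For both OPRL and OPUC we prove the following.
\begin{enumerate}
\item[(i)] A bracket, with or without the Jacobi identity, obeys \eqref{PP} for all $n$ if and only if it is given by \eqref{main1}/\eqref{main2} with $\phi\,d\mu$ replaced by a real linear functional depending on the parameters (Sections~\ref{s4} and~\ref{s5}).
\item[(ii)] \emph{A Poisson bracket that is polynomial in the parameters obeys \eqref{PP} for all $n$ if and only if it belongs to the hierarchy.} The same is true of any smooth Poisson bracket whose rank is unbounded on every nonempty open set (Sections~\ref{s6} and~\ref{s7}).
\item[(iii)] Some such hypothesis is needed: there are rational Poisson brackets of rank two that obey \eqref{PP} and lie outside the hierarchy (Section~\ref{s7}). We do not list all the exceptions of bounded rank.
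\item[(iv)] A smooth Poisson bracket obeys both \eqref{PP} and \eqref{QQ} for all $n$ if and only if it belongs to the hierarchy with $\deg\phi\le2$ (OPRL) or with $\phi$ constant (OPUC). No further hypothesis is needed here (Section~\ref{s8}).
\end{enumerate}
Thus the two commutation relations of \cite{CS} determine the bracket \eqref{al} up to a constant. On the line, they single out the span of the linear, quadratic, and cubic Toda brackets.

\section{Poisson Brackets of First and Second Kind Polynomials of Any Degrees}\label{s2}

This section fixes the conventions and proves \eqref{main1} and \eqref{main2}. Standard facts about orthogonal polynomials are taken from \cite[Chapters~1--3]{OPUC}.

Let $\calL=\bbC[t]$ for OPRL and $\calL=\bbC[t,t^{-1}]$ for OPUC. For $f\in\calL$, let $\bar f\in\calL$ be its complex conjugate on $\bbR$ or $\partial\bbD$. The measure $\mu$ has infinite support and enters only through the functional $\mu(f)=\int f\,d\mu$ on $\calL$. If $\nu$ is a functional and $u\in\calL$, then $u\nu$ is the functional $f\mapsto\nu(uf)$.

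The \emph{parameters} are $b_n$ and $c_n=a_n^2$ ($n\ge1$), or $\alpha_n$ and $\bar\alpha_n$ ($n\ge0$). With $P_n^*=t^n\bar P_n$,
\begin{alignat}{2}
P_{n+1}&=(t-b_{n+1})P_n-c_nP_{n-1},\qquad&\eta_n&=c_1\cdots c_n,\label{rec1}\\
P_{n+1}&=tP_n-\bar\alpha_nP_n^*,\quad P^*_{n+1}=P_n^*-\alpha_ntP_n,\qquad&\eta_n&=\prod_{j<n}(1-|\alpha_j|^2),\label{rec2}
\end{alignat}
respectively. A \emph{function} is a smooth function of finitely many parameters, and open sets refer to the product topology. A \emph{bracket} is an antisymmetric biderivation on functions with $\{\bar F,\bar G\}=\ol{\{F,G\}}$. It is \emph{Poisson} if it obeys the Jacobi identity. It is \emph{polynomial} if the bracket of any two parameters is a polynomial in the parameters.

The moments $\mu_j=\mu(t^j)$, $j\ne0$, form another coordinate system. They are polynomials in the parameters, and the parameters are rational functions of them. Put $\partial_j=\partial/\partial\mu_j$ (Wirtinger derivatives for OPUC) and
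\begin{equation}\label{grad}
\nabla F=\sum_{j\neq0}(t^j-\mu_j)\,\partial_jF\ \in\ V:=\{f\in\calL:\mu(f)=0\}.
\end{equation}
Thus $\nabla\mu(f)=f-\mu(f)$ for fixed $f$. Every bracket has the form
\begin{equation}\label{omega}
\{F,G\}=\kappa\,\omega(\nabla F,\nabla G),
\end{equation}
where $\omega$ is an alternating bilinear form on $V$ depending on $\mu$.

For a functional $\nu$, acting in the variable $s$, define
\begin{equation}\label{D}
(D_\nu f)(t)=\nu\bigl(k(s,t)(f(s)-f(t))\bigr),\qquad [f,g]_\nu=g\,D_\nu f-f\,D_\nu g.
\end{equation}
We omit the subscript when $\nu=\mu$. The usual integral formula for the second kind polynomials says that $Q_n=DP_n$ for $n\ge1$, and we set $Q_0=0$. For OPUC, $D\bar f=-\ol{Df}$. Both kernels obey
\begin{equation}\label{kid}
k(s,t)\,[k(s,z)-k(t,z)]=\epsilon-k(s,z)k(t,z).
\end{equation}

A \emph{weight} is a functional $\ell$ on $\calL$, depending on $\mu$, such that $\ell(\bar f)=\ol{\ell(f)}$ and each $\ell(t^j)$ is a function. It defines the bracket
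\begin{equation}\label{ell}
\{F,G\}_\ell=\kappa\,\ell([\nabla F,\nabla G]).
\end{equation}
For $\ell=\phi\mu$ this is \eqref{hier}. Indeed, $\nabla M(z)=k(t,z)-M(z)$, and \eqref{kid} gives first $D\nabla M(z)=\epsilon-M(z)k(t,z)$ and then
\[
[\nabla M(z),\nabla M(w)]=(k(t,z)-k(t,w))\bigl[M(z)M(w)-\epsilon-k(z,w)(M(z)-M(w))\bigr].
\]

Let $U_n=\spn\{\bar P_0,\dots,\bar P_{n-1}\}$, which does not depend on $\mu$. Let $E_n=P_nU_n\subset V$.

\begin{lemma}\label{L2.1}
We have
\begin{align}
\nabla P_n(z)&=-K_n(z,\cdot)P_n,\label{gradP}\\
D(P_nu)&=Q_nu\qquad(u\in U_n).\label{DP}
\end{align}
For OPRL, \eqref{DP} also holds when $\deg u=n$.
\end{lemma}

\begin{proof}
For fixed $u\in U_n$, apply $\nabla$ to $\mu(P_nu)=0$ to get
\[
P_nu+\int (\nabla P_n(s))\,u(s)\,d\mu(s)=0.
\]
Since $\nabla P_n(s)$ is a polynomial in $s$ of degree less than $n$, the choices $u=\bar P_j$ give \eqref{gradP}. Next,
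\[
D(P_nu)(t)-Q_n(t)u(t)=\int P_n(s)\,k(s,t)(u(s)-u(t))\,d\mu(s).
\]
In each stated case, $s\mapsto k(s,t)(u(s)-u(t))$ lies in $U_n$, so the integral is zero.
\end{proof}

Put $W_{nm}=Q_nP_m-P_nQ_m$ and, for OPUC, $\wt W_{nm}=Q_n\bar P_m+P_n\bar Q_m$. By \eqref{DP}, for $u\in U_n$ and $v\in U_m$,
\begin{equation}\label{key}
[P_nu,P_mv]=uv\,W_{nm},\qquad [P_nu,\ol{P_mv}]=u\bar v\,\wt W_{nm},
\end{equation}
the second formula being for OPUC. Also let
\[
(T_zf)(t)=k(t,z)(f(t)-f(z)),\qquad \wt K_n(z,\cdot)=\sum_{j<n}Q_j(z)\bar P_j/\eta_j.
\]

\begin{theorem}\label{T2.2}
For every weight $\ell$ and all $n,m\ge1$, \eqref{main1} and \eqref{main2} hold for $\pb_\ell$, with $\ell$ in place of integration against $\phi\,d\mu$. In particular, $\pb_\ell$ obeys \eqref{PP}. The brackets involving second kind polynomials are given by \eqref{ell}, Lemma~\ref{L2.1}, and
\begin{align}
\nabla Q_n(z)&=T_zP_n-\wt K_n(z,\cdot)P_n-Q_n(z),\label{gradQ}\\
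D\nabla Q_n(z)&=T_zQ_n-\wt K_n(z,\cdot)Q_n-\epsilon P_n(z).\label{DQ}
\end{align}
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{gradP} and \eqref{key}. In $Q_n(z)=\mu(T_zP_n)$, varying $\mu$ contributes $T_zP_n-Q_n(z)$ to the gradient, and varying $P_n$ contributes $-\wt K_n(z,\cdot)P_n$ by \eqref{gradP}. This proves \eqref{gradQ}. By \eqref{kid}, the integrand defining $(DT_zf)(t)$ is
\[
k(t,z)\bigl[k(s,t)(f(s)-f(t))-k(s,z)(f(s)-f(z))\bigr]+\epsilon(f(s)-f(z)).
\]
Hence $DT_zf=T_zDf+\epsilon(\mu(f)-f(z))$. With \eqref{DP}, this gives \eqref{DQ}.
\end{proof}

We will often need the shape of $W_{nm}$ and $\wt W_{nm}$.

\begin{lemma}\label{L2.3}
For $m\ge n\geq1$, the coefficients of $W_{nm}/\eta_n$ and $\wt W_{nm}/\eta_n$ are polynomials in the parameters. For $m>n$:
\begin{enumerate}
\item[(i)] For OPRL, $-W_{nm}/\eta_n$ is monic of degree $m-n-1$. This also holds for $n=0$.
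\item[(ii)] For OPUC, $W_{nm}\in\spn\{t^n,\dots,t^{m-1}\}$, with $t^{m-1}$ coefficient $-2\eta_n\bar\alpha_n$. Also $\wt W_{nm}\in\spn\{t^{n-m},\dots,t^{-1}\}$, with $t^{n-m}$ coefficient $2\eta_n$. Finally, $\wt W_{nn}=2\eta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For OPRL, $m\mapsto W_{nm}$ solves \eqref{rec1}, with $W_{nn}=0$ and, by the Wronskian formula, $W_{n,n+1}=-\eta_n$. For OPUC,
\[
(W_{nm},\,t^m\wt W_{nm})=Q_n\,(P_m,P_m^*)-P_n\,(Q_m,-Q_m^*)
\]
solves \eqref{rec2}, and equals $(0,2\eta_nt^n)$ at $m=n$ by the Wronskian formula. Induction on $m$ gives all the claims.
\end{proof}

\begin{remarks}
1. For OPRL with $\phi=1$ and $m=n-1$, the right side of \eqref{main1} is $\frac12\eta_{n-1}K_{n-1}(z,w)$. By the Christoffel--Darboux formula, this is \eqref{CS}.

2. By continuity in the moments, \eqref{main1} and \eqref{main2} also hold at measures with $N$ points of support, provided $n,m\le N$.
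\end{remarks}

\section{Poisson Brackets of the Recursion Coefficients}\label{s3}

We now write the hierarchy in the parameters and show that it is polynomial.

\begin{theorem}\label{T3.1}
For OPRL, put $u_0=0$, $u_n=P_{n-1}/\eta_{n-1}$, and $v_n=P_n/\eta_n$. Let $\Delta_nx_n=x_n-x_{n-1}$. Then, for $n,m\ge1$,
\begin{align*}
\{b_n,b_m\}_\ell&=\tfrac12\Delta_n\Delta_m\,\ell(u_nu_mW_{nm}),\\
\{\log c_n,b_m\}_\ell&=\tfrac12\Delta_n\Delta_m\,\ell(v_nu_mW_{nm}),\\
\{\log c_n,\log c_m\}_\ell&=\tfrac12\Delta_n\Delta_m\,\ell(v_nv_mW_{nm}).
\end{align*}
For OPUC, put $\theta_n=t^{-n}P_n/\eta_n$. Then, for $n,m\ge0$,
\begin{equation}\label{aa}
\begin{aligned}
\{\bar\alpha_n,\bar\alpha_m\}_\ell&=\tfrac i2\,\ell(\theta_n\theta_mW_{n+1,m+1}),\\
\{\bar\alpha_n,\alpha_m\}_\ell&=\tfrac i2\,\ell(\theta_n\bar\theta_m\wt W_{n+1,m+1}).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
For OPRL, the $z^{n-1}$ coefficient of $P_n(z)$ is $-(b_1+\dots+b_n)$. Also $\nabla\eta_n=P_n^2-\eta_n$, since the variation of $P_n$ is orthogonal to $P_n$. So \eqref{gradP} gives
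\begin{equation}\label{gradbc}
\nabla b_n=\Delta_n(u_nP_n),\qquad\nabla\log c_n=\Delta_n(v_nP_n).
\end{equation}
For OPUC, $\bar\alpha_n=-P_{n+1}(0)$ and $K_{n+1}(0,\cdot)=\ol{P_n^*}/\eta_n=\theta_n$, so $\nabla\bar\alpha_n=\theta_nP_{n+1}$. In both cases, now apply \eqref{DP}.
\end{proof}

\begin{remark}
For $\ell=\mu$ we recover \eqref{toda} and \eqref{al}. On the line, Lemma~\ref{L2.3} and orthogonality show that all three integrals vanish, except that $\mu(v_nu_mW_{nm})=-1$ for $m>n$. On the circle, both integrals vanish for $n<m$ because $P_m^*\perp t,\dots,t^m$, and $\{\bar\alpha_n,\alpha_n\}_\mu=i\eta_{n+1}/\eta_n$.
\end{remark}

\begin{proposition}\label{P3.2}
Every bracket of the hierarchy is polynomial.
\end{proposition}

\begin{proof}
For $f\in\calL$, $\mu(\bar P_jf)$ is a polynomial in the parameters. By the Schwarz inequality, it vanishes on each boundary face $c_i=0$ or $|\alpha_i|=1$ on which $\eta_j=0$. It is therefore divisible by each of the distinct irreducible factors of $\eta_j$, and so by $\eta_j$. The same holds for $\mu(P_jf)$.

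Let $n\le m$ and expand the kernels in \eqref{main1} and \eqref{main2}. The denominators are $\eta_i\eta_j$ with $i<n$ and $j<m$. The factor $\eta_i$ divides $W_{nm}$ and $\wt W_{nm}$ by Lemma~\ref{L2.3}, and $\eta_j$ cancels by the previous paragraph. Finally, the parameters are polynomials in the coefficients of the $P_n$ and their conjugates.
\end{proof}

\section{The Converse for OPRL}\label{s4}

Here and in the next section we solve \eqref{PP} without using the Jacobi identity. The elements $K_n(z,\cdot)$ span $U_n$. So, by \eqref{gradP}, \eqref{PP} says exactly that the form $\omega$ in \eqref{omega} vanishes on $E_n\times E_n$.

\begin{theorem}\label{T4.1}
For OPRL, a bracket obeys \eqref{PP} for all $n$ if and only if it is $\pb_\ell$ for a weight $\ell$. The weight is unique. If the bracket is polynomial, each $\ell(t^j)$ is a rational function of the parameters.
\end{theorem}

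\begin{proof}
Sufficiency is part of Theorem~\ref{T2.2}. Assume \eqref{PP}. By Lemma~\ref{L2.3}, $\{W_{1m}\}_{m\ge2}$ is a basis of $\calL$, so the necessary conditions $\ell(W_{1m})=\omega(P_1,P_m)$ define a unique weight. It is rational if the bracket is polynomial. After subtracting $\pb_\ell$, we may suppose that the functions $w_{ij}=\omega(P_i,P_j)$, $i,j\ge1$, obey $w_{1j}=0$. We must show that they all vanish.

Let $r\ge1$ and suppose inductively that $w_{ij}\equiv0$ for $|i-j|<r$. Put
\[
x_i=w_{i,i+r}/\eta_i,\qquad y_i=w_{i,i+r+1}/\eta_i,\qquad\sigma_n=b_1+\dots+b_n.
\]
For $0\le p<n$, $t^pP_n$ is a combination of $P_{n-p},\dots,P_{n+p}$. By \eqref{rec1}, the coefficients of $P_{n+p}$ and $P_{n+p-1}$ are $1$ and $\sigma_{n+p}-\sigma_n$. Since $\mu(t^pP_nP_i)$ is symmetric in $n$ and $i$, those of $P_{n-p}$ and $P_{n-p+1}$ are
\[
\frac{\eta_n}{\eta_{n-p}}\qquad\text{and}\qquad\frac{\eta_n}{\eta_{n-p+1}}(\sigma_{n+1}-\sigma_{n-p+1}).
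\]
We insert these in
\begin{equation}\label{iso}
\omega(t^pP_n,t^qP_n)=0\qquad(0\le p,q<n),
\end{equation}
writing $i=n-p$ and $j=n-q$.

If $p+q=r$, only two terms survive, and \eqref{iso} reads $\eta_n(x_i-x_j)=0$. Thus $x_i=x_j$ whenever $|i-j|\le r$ and $i-j\equiv r\pmod 2$. Since $x_1=0$, this completes the inductive step for odd $r$. For even $r$, it shows that $x_i=0$ for odd $i$, and that the $x_i$ with $i$ even all equal one function $x$.

So let $r$ be even and take $p+q=r+1$. With $Y_i=y_i+x_i\sigma_{i+r+1}-x_{i+1}\sigma_{i+1}$, \eqref{iso} becomes
\[
Y_i-x_i\sigma_n+x_{i+1}\sigma_{n+1}=Y_j-x_j\sigma_n+x_{j+1}\sigma_{n+1}.
\]
Hence, for $i$ even, $j$ odd, and $|i-j|\le r+1$,
\begin{equation}\label{cycle}
Y_i-Y_j=x\,(\sigma_n+\sigma_{n+1}),\qquad 2n=i+j+r+1.
\end{equation}
Since $r+1\ge3$, we may add \eqref{cycle} for $(i,j)=(2,1),(4,3)$ and subtract it for $(2,3),(4,1)$. The left sides cancel, leaving
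\[
x\,(b_{N+3}-b_{N+1})=0,\qquad N=2+r/2.
\]
By continuity, $x\equiv0$. This completes the induction.
\end{proof}

\section{The Converse for OPUC}\label{s5}

On the circle, the induction runs over the number of Verblunsky coefficients. Let
\[
V_n=V\cap\spn\{t^{-n},\dots,t^n\},\qquad N_n=\spn\{t^{-1},\dots,t^{-n}\}.
\]
The space $V_n$ has dimension $2n$ and is spanned by the gradients of $\alpha_j,\bar\alpha_j$ with $j<n$. It contains $E_n=tP_nN_n$ and $\bar E_n=P_n^*N_n$. These meet only in $0$, because $tP_n$ and $P_n^*$ are coprime and $tP_n$ has degree $n+1$. Hence
\begin{equation}\label{split}
V_n=E_n\oplus\bar E_n.
\end{equation}

\begin{theorem}\label{T5.1}
Theorem~\ref{T4.1} also holds for OPUC. Moreover, the form $\omega$ of $\pb_\ell$ vanishes on $V_n\times V_n$ if and only if $\ell(t^j)=0$ for $|j|<n$.
\end{theorem}

\begin{proof}
Assume \eqref{PP}. Then $\omega$ vanishes on $E_n\times E_n$ and, by conjugation, on $\bar E_n\times\bar E_n$. By \eqref{split}, its restriction to $V_n$ is determined by
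\[
\Gamma_n(u,v)=\omega(tP_nu,P_n^*v),\qquad u,v\in N_n.
\]
Since $N_n\subset U_{n+1}$, \eqref{rec2} gives
\[
0=\omega(P_{n+1}u,P_{n+1}v)=-\bar\alpha_n\,[\Gamma_n(u,v)-\Gamma_n(v,u)].
\]
By continuity, $\Gamma_n$ is symmetric everywhere. For $\pb_\ell$, \eqref{key} shows that the corresponding form is
\begin{equation}\label{Gam}
\Gamma_n^\ell(t^{-i},t^{-j})=2\eta_n\,\ell(t^{n+1-i-j}),\qquad1\le i,j\le n.
\end{equation}
This proves the last assertion of the theorem.

By \eqref{Gam}, there is exactly one functional $\ell$ such that, for every $n$, $\Gamma_n$ and $\Gamma_n^\ell$ agree at $i=j=1$ and at $i=j=n$. Its values are functions, and they are rational if the bracket is polynomial. We claim that $\Gamma_n=\Gamma_n^\ell$ for all $n$. This is clear for $n=1$. Suppose it holds for $n-1$, so that the two alternating forms agree on $V_{n-1}$. If $i\ge2$ and $j\le n-1$, then $t^{1-i}P_n$ and $t^{-j}P_n^*$ lie in $V_{n-1}$, so $\Gamma_n$ and $\Gamma_n^\ell$ agree at $(i,j)$. By symmetry we may assume $i\ge j$, and then only $(1,1)$ and $(n,n)$ are left. This proves the claim.

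Finally, $f\mapsto\ol{\ell(\bar f)}$ represents the same bracket, so it equals $\ell$ by uniqueness. Thus $\ell$ is a weight.
\end{proof}

\section{The Jacobi Identity}\label{s6}

We next find what the Jacobi identity imposes on $\ell$, for OPRL and OPUC together. At each $\mu$, define a linear map $A$ on $\calL$ and a bilinear form $C$ by
\begin{equation}\label{AC}
Au=\nabla(\ell(u))+\ell(u),\qquad C(f,u)=\ell\bigl([f,Au]+f\,D_\ell u\bigr),
\end{equation}
where $u$ is held fixed in the gradient. Note that
\begin{equation}\label{Afacts}
\mu(Au)=\ell(u),\qquad\partial_j\,\ell(u)=\text{the $t^j$ coefficient of $Au$}\quad(j\ne0).
\end{equation}
Below, $\cyc$ is the sum over cyclic permutations of $f,g,h$. Expanding a determinant with two equal rows gives
\begin{equation}\label{det}
\cyc f\,[g,h]=\cyc(Df)\,[g,h]=0.
\end{equation}

\begin{proposition}\label{P6.1}
The bracket $\pb_\ell$ is Poisson if and only if, at every $\mu$,
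\begin{equation}\label{jac}
\cyc C(f,[g,h])=0\qquad(f,g,h\in V).
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega(f,g)=\ell([f,g])$ for all $f,g\in\calL$. Fix a point $\mu^\circ$ and $f,g,h$ with mean zero at $\mu^\circ$. It suffices to test the Jacobi identity at $\mu^\circ$ on the functions $\mu(f),\mu(g),\mu(h)$. We have
\[
\kappa^{-1}\{\mu(g),\mu(h)\}_\ell=\omega(g,h)+\mu(g)\,\ell(Dh)-\mu(h)\,\ell(Dg).
\]
Here $\omega(g,h)$ is $\mu\otimes\ell$ applied to the symmetric kernel $k(s,t)(g(s)h(t)-g(t)h(s))$. So the gradient of the right side at $\mu^\circ$ is
\[
[g,h]_\ell+A[g,h]-2\omega(g,h)+g\,\ell(Dh)-h\,\ell(Dg).
\]
Apply $\omega(f,\cdot)$ and sum cyclically. The last three terms cancel, since $\omega(f,1)=\ell(Df)$. The Jacobi identity is therefore $\cyc\omega(f,[g,h]_\ell+A[g,h])=0$, and it remains to prove
\begin{equation}\label{swap}
\cyc\ell\bigl([f,[g,h]_\ell]\bigr)=\cyc\ell\bigl(f\,D_\ell[g,h]\bigr).
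\end{equation}

Let $k_{ij}=k(t_i,t_j)$, and let $G$ be the determinant with rows $(f(t_i),g(t_i),h(t_i))$, $i=1,2,3$. Then $\cyc f(t_1)[g,h]_\nu(t_2)$ is the result of applying $\nu$ to $k_{23}G$ in the variable $t_3$. With $\Lambda=\ell\otimes\mu\otimes\ell$, the two sides of \eqref{swap} are therefore
\[
\Lambda(k_{12}k_{23}G)+\Lambda(k_{12}k_{13}G)\qquad\text{and}\qquad\Lambda(k_{31}k_{23}G).
\]
All three arguments are (Laurent) polynomials, since $G$ vanishes when two variables agree. The exchange $t_1\leftrightarrow t_3$ preserves $\Lambda$. It changes the sign of the first argument and turns the second into the third. This proves \eqref{swap}.
\end{proof}

\begin{example}\label{E6.2}
Let $\ell=\phi\mu$ with $\phi$ fixed. Then $Au=\phi u$ and $D(\phi u)=D_\ell u+uD\phi$, so $C(f,u)=\ell(u(\phi Df-fD\phi))$. By \eqref{det}, \eqref{jac} holds. This recovers the fact, known from \cite{FG,GN}, that the hierarchy consists of Poisson brackets.
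\end{example}

\begin{lemma}\label{L6.3}
If $\pb_\ell$ is Poisson, then $C(tf,u)=C(f,tu)$ for all $u\in\calL$ and all $f$ in $V':=\{f:\mu(f)=\mu(tf)=0\}$.
\end{lemma}

\begin{proof}
Suppose $f$ and $tf$ both lie in $E_n$, or both in $\bar E_n$. Then $D(tf)=tDf$ by \eqref{DP}, so $[f,tf]=0$ and $[tf,h]=t[f,h]$. Taking $g=tf$ in \eqref{jac} gives the desired identity for all $u\in[f,V]$.

For OPRL, take $f=P_n$ with $n\ge2$. These span $V'$. Also $[P_n,V]$ contains $W_{nm}$ for all $m>n$, so it is $\calL$.

For OPUC, $[P_n,V]$ contains $W_{nm}$ and $\wt W_{nm}$ for $m>n$. By \eqref{key}, it also contains $1,t,\dots,t^{n-1}$. By Lemma~\ref{L2.3}, it is $\calL$ if $\alpha_n\ne0$, and then so is $[\bar P_n,V]$. Take
\[
f=t^{-j}P_n\quad(1\le j\le n-1)\qquad\text{or}\qquad f=t^{-j}P_n^*\quad(2\le j\le n).
\]
Then $[f,V]$ is a power of $t$ times $[P_n,V]$ or $[\bar P_n,V]$. So the identity holds for these $f$ and all $u$ when $\alpha_n\neq0$, and by continuity when $\alpha_n=0$. These $2n-2$ elements are independent by \eqref{split}, so they span $V'\cap\spn\{t^{-n},\dots,t^{n-1}\}$. Since $n$ is arbitrary, we are done.
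\end{proof}

The next theorem is the main step of the classification. It says that $A$ commutes with multiplication by $t$, up to an error that annihilates $\ell$.

\begin{theorem}\label{T6.4}
Let $\pb_\ell$ be Poisson, and put $e_u=tAu-A(tu)$. Then $e_u\ell=0$ for every $u\in\calL$ and at every $\mu$.
\end{theorem}

\begin{proof}
\emph{Step 1. A relation between transforms.} For a functional $\nu$, let $\hat\nu(z)=\nu(k(\cdot,z))$, expanded as a formal series at $z=\infty$:
\begin{equation}\label{series}
\hat\nu=-\sum_{i\ge0}\nu(t^i)z^{-i-1}\ \ \text{(OPRL)},\qquad
\hat\nu=-\nu(1)-2\sum_{i\ge1}\nu(t^i)z^{-i}\ \ \text{(OPUC)}.
\end{equation}
For OPUC we also use the expansion at $0$, namely $\nu(1)+2\sum_{i\geq1}\nu(t^{-i})z^i$. Regard elements of $\calL$ as functions of $z$, and put $L=\hat\ell$ and $M=\hat\mu$. By \eqref{D} and \eqref{kid}, in either expansion,
\begin{equation}\label{rules}
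\widehat{u\nu}=u\hat\nu+D_\nu u,\qquad\widehat{\nu\circ D}=\epsilon\,\nu(1)-M\hat\nu.
\end{equation}

Let $B=DA-D_\ell$, so that $C(f,u)=\ell((Au)Df)-\ell(f\,Bu)$. By \eqref{rules}, the transform of $C(\cdot,u)$ is $-L\,(M\,Au+Bu)$ modulo $\calL+\calL M$. By Lemma~\ref{L6.3}, the functional $f\mapsto C(tf,u)-C(f,tu)$ is a combination of $\mu$ and $t\mu$, so its transform lies in $\calL+\calL M$. The coefficients of this combination are functions, as one sees by taking $f=\bar P_0,\bar P_1$. Putting $d_u=tBu-B(tu)$, we obtain
\begin{equation}\label{mob}
L\,(e_uM+d_u)=p_uM+q_u.
\end{equation}
Here $e_u,d_u,p_u,q_u$ are (Laurent) polynomials whose finitely many coefficients are functions. For OPUC they are the same in both expansions.

\smallskip
\emph{Step 2. Passage to a field.} Fix a point $\mu^\circ$ and replace each function by its Taylor series at $\mu^\circ$ in the moments. The formal power series that each involve only finitely many moments form an integral domain. Let $\bbK$ be its field of fractions. Then \eqref{mob} holds in $\bbK((z^{-1}))$ and, for OPUC, in $\bbK((z))$.

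Each element of $\bbK(z)$ is killed by $\partial_j$ once $|j|$ is large. On the other hand, $\partial_jM\ne0$ for all $j>0$ in the expansion at $\infty$, and for all $j<0$ in the expansion at $0$. Hence $M$ is transcendental over $\bbK(z)$: applying such a $\partial_j$ to a minimal equation would lower its degree.

Fix $u_0$ and write $e,d,p,q$ for the terms of \eqref{mob} with $u=u_0$. It suffices to show that $e\ell=0$ over $\bbK$, since constant terms of Taylor series give the claim at $\mu^\circ$. We may assume $e\ne0$. Then
\begin{equation}\label{frac}
L=\frac pe+\frac{\Theta}{M+R},\qquad R=\frac de,\qquad\Theta=\frac{q-pR}{e}.
\end{equation}
If $\Theta=0$, then $\widehat{e\ell}=p+D_\ell e$ is a (Laurent) polynomial. For OPRL, \eqref{series} shows that it is zero. For OPUC, the two expansions show that it is a constant, equal to both $-\ell(e)$ and $\ell(e)$, so it is again zero. Thus $e\ell=0$.

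\smallskip
\emph{Step 3. The case $\Theta\ne0$ cannot occur.} Suppose it does, and use the expansion at $\infty$. Substitute \eqref{frac} into \eqref{mob} for an arbitrary $u$. This gives an identity of rational functions of the transcendental element $M$. The right side has no pole at $M=-R$, so $d_u=Re_u$. In other words, $u\mapsto Bu-R\,Au$ commutes with multiplication by the variable. Therefore
\[
Bu=R\,Au+Su
\]
for some $S\in\bbK(z)$ and all $u$. By \eqref{rules},
\[
\widehat{(Au)\mu}-\widehat{u\ell}=(M+R)(Au-u\psi),\qquad\psi=\frac{L-S}{M+R}=\sum_i\psi_iz^i.
\]
The left side has no positive powers of $z$. So the powers of $z$ in $Au-u\psi$ have an upper bound independent of $u$. Taking $u=t^i$ and using \eqref{Afacts}, we find that for all large $j$,
\[
\partial_j\,\ell(t^i)=\psi_{j-i}\qquad\text{for every }i\ge0.
\]
Once $j$ also exceeds the degree of $\psi$, \eqref{series} turns this into $\partial_jL=\psi\,\partial_jM$.

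But for large $j$, \eqref{frac} gives $\partial_jL=-\Theta(M+R)^{-2}\partial_jM$. Comparing the two,
\[
-\frac{\Theta}{(M+R)^2}=\psi=\frac{p/e-S}{M+R}+\frac{\Theta}{(M+R)^2}.
\]
Since $M$ is transcendental, $2\Theta=0$, a contradiction.
\end{proof}

\section{Application 1: Characterization of the Hierarchies}\label{s7}

We can now prove statements (ii) and (iii) of the introduction.

\begin{lemma}\label{L7.1}
Suppose $e_u=0$ for all $u$ on an open set $O$. Then, on $O$, we have $\ell=\phi\mu$ with $\phi=A1$, and $\partial_j\phi=0$ for all $j$.
\end{lemma}

\begin{proof}
Since $A$ commutes with multiplication by $t$, $Au=\phi u$. By \eqref{Afacts}, $\ell(u)=\mu(\phi u)$. Differentiating this, we see that $\partial_j\ell(u)$ is the $t^j$ coefficient of $\phi u$ plus $\mu(u\,\partial_j\phi)$. By \eqref{Afacts} again, $\mu(u\,\partial_j\phi)=0$ for all $u$. Since $\mu$ has infinite support, $\partial_j\phi=0$.
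\end{proof}

\begin{theorem}\label{T7.2}
For OPRL or OPUC, consider a Poisson bracket with at least one of the following properties:
\begin{enumerate}
\item[(a)] its rank is unbounded on every nonempty open set;
\item[(b)] it is polynomial.
\end{enumerate}
Then it obeys \eqref{PP} for all $n$ if and only if it is $\pb_{\phi\mu}$ for a fixed $\phi\in\calL$ with $\phi=\bar\phi$.
\end{theorem}

\begin{remark}
By Proposition~\ref{P3.2} and Example~\ref{E6.2}, every such $\phi$ occurs in case (b). In particular, any two polynomial Poisson brackets obeying \eqref{PP} are compatible.
\end{remark}

\begin{proof}
Sufficiency is in Theorem~\ref{T2.2}. Assume \eqref{PP}. By Theorems~\ref{T4.1} and~\ref{T5.1}, the bracket is $\pb_\ell$. If all $e_u$ vanish identically, Lemma~\ref{L7.1} finishes the proof; $\phi$ is real because $\ell$ is a weight. Otherwise, Theorem~\ref{T6.4} provides $e=e_u\not\equiv0$ with $e\ell=0$.

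\smallskip
(a) The value $\ell([f,g])$ depends only on $f,Df,g,Dg$ modulo $e$. On the open set where $e\ne0$, the rank is thus at most $2\dim(\calL/e\calL)$, which is bounded. This contradicts (a).

\smallskip
(b) We show that $\ell\equiv0$, which is the case $\phi=0$. The coefficients of $e$ are rational functions of the parameters. Normalize $e$ to be a monic polynomial, with $e(0)\not\equiv0$ for OPUC. The recursion $\ell(t^ie)=0$ expresses all $\ell(t^i)$ through finitely many of them. So, for some $N\ge2$, both $e$ and $\ell$ depend only on the parameters that enter $P_N$. Fix generic values of these, so that $e$ is defined and, for OPUC, $e(0)\neq0$. It suffices to prove that the resulting fixed functional $\ell$ is zero.

By Theorem~\ref{T2.2},
\[
\{P_1(z),P_m(w)\}=\kappa\sum_{j<m}P_j(w)\,\ell(\bar P_jW_{1m})/\eta_j.
\]
The $P_j$ are monic with polynomial coefficients, so (b) implies
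\begin{equation}\label{div}
\ell(\bar P_jW_{1m})=\eta_j\times(\text{a polynomial in the parameters}),\qquad j<m.
\end{equation}
Both sides are polynomials in the parameters that have not been fixed, so we may give those boundary values. Take $j=N+1$, and choose them as follows.

For OPRL, take $c_N=1$ and choose $b_{N+1}$ so that $P_jW_{1j}$ has no zero in common with $e$. This is possible because, at any point, two consecutive $P_m$ cannot both vanish, nor can two consecutive $W_{1m}$. Each zero of $e$ therefore excludes at most two values of $b_{N+1}$. Pick a real $\beta$ with $e(\beta)\ne0$, and set $c_i=0$ and $b_{i+1}=\beta$ for $i\ge j$.

For OPUC, choose $|\alpha_N|=1$ so that $P_j^*W_{1j}$ has no zero in common with $e$. This is possible for the same reason: the zeros of $e$ are nonzero, and for $t\neq0$ the vectors $(P_N,P_N^*)$ and $(W_{1N},t^N\wt W_{1N})$ do not vanish, since \eqref{rec2} is invertible. Set $\alpha_i=0$ for $i\ge j$, and put $\beta=0$.

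In both cases, $\eta_j=0$ and $W_{1m}=(t-\beta)^{m-j}W_{1j}$. By \eqref{div}, $\ell$ vanishes on $g\,\bbC[t]$, where $g=(t-\beta)\bar P_jW_{1j}$. Now $g$ is invertible modulo $e$, and $\bbC[t]$ maps onto $\calL/e\calL$. Since $\ell$ also vanishes on $e\calL$, it is zero.
\end{proof}

The theorem is false if both (a) and (b) are dropped.

\begin{proposition}\label{P7.3}
Let $\lambda=b_1$ for OPRL and $\lambda=-(1-\bar\alpha_0)/(1-\alpha_0)$ for OPUC, and let $\ell(u)=u(\lambda)$. Then $\pb_\ell$ is a rational Poisson bracket of rank two. It obeys \eqref{PP} and is not in the hierarchy.
\end{proposition}

\begin{proof}
Since $\lambda$ is real, respectively unimodular, $\ell$ is a weight. We have $\lambda=\mu(tv)/\mu(v)$, with $v=1$ for OPRL and $v=1-t^{-1}$ for OPUC. So $g=\nabla\lambda=(t-\lambda)v/\mu(v)$. Put $\tau=1$ for OPRL and $\tau=2\lambda$ for OPUC. Then
\[
g(\lambda)=0,\qquad(Dg)(\lambda)=\tau,\qquad Au=u'(\lambda)g+u(\lambda),\qquad(D_\ell u)(\lambda)=\tau u'(\lambda).
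\]
The terms with $u'(\lambda)$ in \eqref{AC} cancel, leaving $C(f,u)=u(\lambda)(Df)(\lambda)$. So \eqref{jac} follows from \eqref{det}.

The form $[f,h](\lambda)$ has rank at most two, and it is nonzero because some $[f,h]$ with $f,h\in V$ is a nonzero constant (Lemma~\ref{L2.3}). Theorem~\ref{T2.2} gives \eqref{PP}. Finally, if $\ell=\phi\mu$, then $(t-\lambda)\phi\mu=0$, so $\phi=0$, which is absurd. Since weights are unique, the bracket is not in the hierarchy.
\end{proof}

\section{Application 2: Characterization of the Classical Brackets}\label{s8}

Adding the second kind relation removes the exceptions and almost all of the hierarchy.

\begin{theorem}\label{T8.1}
A Poisson bracket obeys \eqref{PP} and \eqref{QQ} for all $n$ if and only if it is $\pb_{\phi\mu}$, where $\phi$ is a fixed real polynomial of degree at most $2$ for OPRL, and a real constant for OPUC.
\end{theorem}

We first prove the corresponding statements without the Jacobi identity.

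\begin{proposition}\label{P8.2}
For OPRL, $\pb_\ell$ obeys \eqref{QQ} for all $n$ if and only if $\ell=\phi\mu$, where $\deg\phi\le2$ and the coefficients of $\phi$ are functions.
\end{proposition}

\begin{proof}
The mixed Christoffel--Darboux formula, which follows from \eqref{rec1} by induction, is
\[
(t-z)\wt K_n(z,t)=1+[P_n(t)Q_{n-1}(z)-P_{n-1}(t)Q_n(z)]/\eta_{n-1}.
\]
At a zero $t$ of $P_n$ we have $Q_n(t)P_{n-1}(t)=\eta_{n-1}$, so $\wt K_n(z,t)Q_n(t)=(T_zQ_n)(t)$. By \eqref{DQ}, $P_n$ divides $D\nabla Q_n(z)$, and hence divides $[\nabla Q_n(z),\nabla Q_n(w)]$. Both gradients lie in $\spn\{P_1,\dots,P_{2n-1}\}$, so this last polynomial has degree at most $2n-3$ by Lemma~\ref{L2.3}. It is thus $P_n$ times a polynomial of degree at most $n-3$, and so is orthogonal to every $\phi$ of degree at most $2$. This proves sufficiency.

For necessity, list the parameters as $(\xi_1,\xi_2,\xi_3,\dots)=(b_1,c_1,b_2,\dots)$. By \eqref{gradbc}, $\nabla\xi_i$ has degree exactly $i$, and with $c_0=0$,
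\begin{equation}\label{flow}
\mu(t\nabla b_n)=c_n-c_{n-1},\qquad\mu(t\nabla c_n)=c_n(b_{n+1}-b_n).
\end{equation}
Suppose a bracket $\pb_\ell$ has $\{\xi_i,\xi_j\}=0$ for $i,j\le d$. Then $\ell(W_{1j})=0$ for $j\le d$, so $\ell$ kills all polynomials of degree at most $d-2$. Among the $W_{ij}$ with $1\le i<j\le d+1$, only $W_{1,d+1}$ has larger degree. The $P_1$ coefficient of $\nabla\xi_i$ is $\mu(t\nabla\xi_i)/\eta_1$, so there is a function $\gamma$ with
\begin{equation}\label{next}
\{\xi_i,\xi_{d+1}\}=\gamma\,\mu(t\nabla\xi_i),\qquad i\le d.
\end{equation}

Now assume \eqref{QQ}. By sufficiency, we may subtract $\phi\mu$ from $\ell$, where $\phi=\sum_{i\le2}\ell(P_i)P_i/\eta_i$. Then $\ell$ kills all quadratics, so $\{\xi_i,\xi_j\}=0$ for $i,j\le4$. Suppose this holds for $i,j\le d$, where $d\ge4$.

The $Q_{n+1}$ are the monic OPRL of the stripped sequence $\xi_3,\xi_4,\dots$. So, for fixed $\xi_1,\xi_2$, the functions $\{\xi_i,\xi_j\}$ with $i,j\ge3$ define a bracket on that sequence which obeys \eqref{PP}. By Theorem~\ref{T4.1}, \eqref{next} applies to it as well, with some $\gamma'$. By \eqref{flow},
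\[
\bigl(\{b_2,\xi_{d+1}\},\{c_2,\xi_{d+1}\}\bigr)=\gamma\,\bigl(c_2-c_1,\ c_2(b_3-b_2)\bigr)=\gamma'\,\bigl(c_2,\ c_2(b_3-b_2)\bigr).
\]
Where $b_2\ne b_3$, this forces $\gamma=\gamma'$ and then $\gamma c_1=0$. By continuity, $\gamma\equiv0$. Induction on $d$ shows that the subtracted bracket is zero.
\end{proof}

\begin{proposition}\label{P8.3}
For OPUC, $\pb_\ell$ obeys \eqref{QQ} for all $n$ if and only if $\ell=\ell(1)\mu$.
\end{proposition}

\begin{proof}
The map $\alpha_j\mapsto-\alpha_j$ exchanges $P_n$ and $Q_n$ for $n\geq1$ and preserves \eqref{al}. This gives sufficiency.

For necessity, subtract $\ell(1)\mu$, and suppose inductively that $\ell(t^j)\equiv0$ for $|j|<n$, where $n\ge1$. By Lemma~\ref{L2.3}, $\theta_nW_{1,n+1}$ and $\theta_n\ol{\wt W_{1,n+1}}$ lie in $\spn\{t^{1-n},\dots,t^n\}$. Reading off their top coefficients, we get from \eqref{aa} and its conjugate that
\begin{equation}\label{last}
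\{\alpha_0,\bar\alpha_n\}=-i\,\frac{\eta_1}{\eta_n}\,\ell(t^n),\qquad
\{\bar\alpha_0,\bar\alpha_n\}=\bar\alpha_1\{\alpha_0,\bar\alpha_n\}.
\end{equation}
By Theorem~\ref{T5.1}, the inductive hypothesis says that all functions of $\alpha_0,\dots,\alpha_{n-1}$ commute. This is unchanged if we use the $-\alpha_j$ as parameters, and in those parameters \eqref{QQ} becomes \eqref{PP}. So the second equation of \eqref{last} also holds for the $-\alpha_j$, that is,
\[
\{\bar\alpha_0,\bar\alpha_n\}=-\bar\alpha_1\{\alpha_0,\bar\alpha_n\}.
\]
Thus $\bar\alpha_1\ell(t^n)\equiv0$. By continuity and conjugation, $\ell(t^{\pm n})\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T8.1}]
Sufficiency follows from Theorem~\ref{T2.2} and Propositions~\ref{P8.2} and~\ref{P8.3}. Conversely, these propositions and Theorems~\ref{T4.1} and~\ref{T5.1} show that the bracket is $\pb_{\phi\mu}$, where $\phi$ has the stated degree but its coefficients are functions. By Theorem~\ref{T6.4}, $e_u\phi\mu=0$, so $e_u=0$ on the open set where $\phi\ne0$. By Lemma~\ref{L7.1}, $\phi$ is locally constant on that set. Since $\phi$ is continuous and the parameter space is connected, $\phi$ does not depend on the parameters.
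\end{proof}

\end{document}
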